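\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the density of unbounded primes for hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density of the set of primes at which a hypergeometric series with rational parameters has unbounded denominators. Our first main result is that for ${}_2F_1$ this set is either finite or of density at least $\frac18$, and that $\frac18$ is attained. For ${}_nF_{n-1}$ and any $\delta>0$, we show that the admissible parameters whose bounded primes have density at least $\delta$ form finitely many one-parameter families and points. Finally, for almost all parameters of height at most $H$, the bounded primes have density $0$ or $H^{2-2n+o(1)}$. The last two results prove a conjecture of Franc, Gill, Goertzen, Pas and Tu, in every rank and with optimal exponents.
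\end{abstract}

\tableofcontents

\section{Introduction}

The denominators of a hypergeometric series carry information about its monodromy. By Eisenstein's theorem, an algebraic power series with rational coefficients is $p$-adically bounded for all but finitely many $p$. This applies to the series on Schwarz's list and on its extension by Beukers--Heckman \cite{BH}. Franc--Gannon--Mason \cite{FGM} studied the set $S(a,b;c)$ of primes at which ${}_2F_1(a,b;c;z)$ is $p$-adically unbounded. For admissible parameters (Definition \ref{d:adm}) they showed that $S(a,b;c)$ has a density, which is zero exactly when the monodromy is finite, and is one exactly when $c$ is the smallest parameter.

In the present paper we make this converse to Eisenstein's theorem quantitative. Write $D$ for the density of the \emph{bounded} primes. We prove three statements, each with the best possible constant or exponent.
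\begin{enumerate}
\item For arbitrary rational parameters, $S(a,b;c)$ is finite or has density at least $\frac18$ (Theorem \ref{t:main}). Thus an admissible ${}_2F_1$ with $D>\frac78$ is algebraic. The series ${}_2F_1(\frac1{24},\frac18;\frac1{12};z)$ has $D=\frac78$.
\item For each $n\ge2$ and $0<\delta\le1$, the admissible parameters of ${}_nF_{n-1}$ with $D\geq\delta$ make up finitely many lines and points. Their number up to height $H$ has order $H^2$, out of a total of order $H^{4n-2}$ (Theorem \ref{t:list}).
\item Almost all admissible parameters of height at most $H$ have $D=0$ or $D=H^{2-2n+o(1)}$ (Theorem \ref{t:typical}).
\end{enumerate}

Our starting point is a criterion for $p$-adic boundedness (Proposition \ref{p:crit}) that goes back to Dwork \cite{Dwork} and Christol \cite{Christol}. Following \cite{FGM}, it was turned into a formula for $D$ by Franc--Gill--Goertzen--Pas--Tu \cite{FGGPT} for $n=2$, and by Franc--Heisz--Nardone \cite{FHN} in general. Caruso--F\"urnsinn \cite{CF} give algorithms for any individual series. In \cite{FGGPT} it is conjectured, for $n=2$, that the proportion of parameters of height at most $H$ with $D>\delta$ tends to zero. An upper bound for $D$ is proved there when the common denominator is a large prime $2q^r+1$ with $q$ an odd prime, and the problem of describing a ``$\delta$-Schwarz list'' is raised. Each of the statements 2 and 3 implies the conjecture, and statement 2 gives the shape of these lists. Both are proved in Section \ref{s:hyp}.

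The closest earlier result to statement 1 is due to McMullen \cite{McM}. He showed that $1$ is an isolated value of the proportion of Galois conjugates of a rational triangle that are spherical. In the notation of Section \ref{s:n=2} this proportion is $1-\rho$, and since $1-D\ge\rho/2$, his theorem gives statement 1 for admissible parameters with some positive constant in place of $\frac18$. We borrow from him the use of equidistribution of torsion points in Section \ref{s:hyp}, where it is applied to many powers of one Galois element at once. No uniform lower bound for $\rho$ can give $\frac18$ in this way, because the triangle $(2,3,11)$ has $\rho=\frac15$. In Section \ref{s:n=2} we cut the Galois orbit into cosets of small cyclic groups. We treat these with Dedekind--Rademacher sums when the denominator has a large prime factor, and with the help of the Sylow subgroups of the Galois group when it does not. The optimal constant for $n\geq 3$ is not determined here.

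\section{Basic notions and notations}
\label{s:basic}

For $t\in\RR/\ZZ$ let $\{t\}$ be the fractional part and $\nm t$ the distance to the nearest integer. Put $B(t)=\{t\}^2-\{t\}+\frac16$, and $\saw t=\{t\}-\frac12$ for $t\neq0$, with $\saw0=0$. We have the distribution relation
\begin{equation}\label{e:dist}
\sum_{k\bmod q}\saw{t+k/q}=\saw{qt}.
\end{equation}
We write $e(t)=e^{2\pi it}$, and $[\,\cdot\,]$ for the indicator of a condition. The group $\widehat\ZZ^\times$ acts on $(\QQ/\ZZ)^d$, through $(\ZZ/N\ZZ)^\times$ on points of order $N$, and points of one orbit are called \emph{conjugate}. The symbols $\PP$ and $\EE$ denote probability and mean for a uniformly distributed $u\in\widehat\ZZ^\times$. The lemmas of this section are needed only in Section \ref{s:n=2}.

If $\xi\in\QQ/\ZZ$ has order $m$, put $\kappa(\xi)=m^{-2}\prod_{p\mid m}(-p)$.

\begin{lem}\label{l:avg}
Let $\xi\in\QQ/\ZZ$ have order $m>1$.
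\begin{enumerate}
\item $\EE B(u\xi)=\kappa(\xi)/6$, and $\kappa(\xi)\le\frac16$.
\item $\EE\nm{u\xi}$ equals $\frac14$, $\frac14-\frac14\kappa(\xi)$ or $\frac14-\frac12\kappa(\xi)$, according as $4\mid m$, $m$ is odd, or $m\equiv2\pmod 4$. In particular it is at least $\frac14-\frac1{2m}$. It is at least $\frac3{13}$ unless $m=6,10,14,22$, when it is $\frac16,\frac15,\frac3{14},\frac5{22}$.
\item $\PP(\nm{u\xi}\geq\frac16)\geq\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
The formula in (1), which also holds for $m=1$, is the M\"obius inverse of $\sum_{k\bmod m}B(k/m)=1/(6m)$. Part (2) follows because $\nm t=\frac14+B(t+\frac12)-B(t)$.

For (3), if $m$ is even then $t\mapsto t+\frac12$ or $t\mapsto 2t+\frac12$ permutes the conjugates of $\xi$, a device taken from \cite{BS}. If $3\mid m$, one of $1\pm m/3$ is a unit, and it moves each conjugate by $\pm\frac13$. All these maps send $\{\nm t<\frac16\}$ into its complement. If $\gcd(m,6)=1$ and $m$ has $\omega$ distinct prime factors, inclusion--exclusion shows that at most $\phi(m)/3+2^\omega$ conjugates have $\nm t<\frac16$. This is at most $\phi(m)/2$ unless $m=5,7,11$, and in those cases the proportions are $0,\frac13,\frac15$.
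\end{proof}

\begin{lem}\label{l:L}
Let $\xi,\eta\in\QQ/\ZZ$ be nonzero, with orders dividing $2^i3^j\cdot5$ for some $i,j$, and put $L=|\saw{u\xi}+\saw{u\eta}|$. Then $\EE L\leq\frac{23}{42}$, unless $\xi=\eta$ has order $6$ or $10$.
\end{lem}
\begin{proof}
By Lemma \ref{l:avg}, $\EE|\saw{u\xi}|\le\frac4{15}$ unless $\xi$ has order $6$ or $10$, and $\frac8{15}<\frac{23}{42}$. So we may assume that $\xi$ has order $6$, or that $\xi$ has order $10$ and $\eta$ does not have order $6$. If $\eta\ne\xi$ is a multiple of $\xi$, direct evaluation gives $\EE L\le\frac12$.

Otherwise neither $\zeta=\xi+\eta$ nor $\zeta'=\xi-\eta+\frac12$ is a multiple of $\xi$. We have $L-L^2=\frac16-B(u\zeta)$, and the parallelogram law gives $L^2\le2\saw{u\xi}^2+2\saw{u\eta}^2-\nm{u(\xi-\eta)}^2$. Since $\saw t^2=B(t)+\frac1{12}$ for $t\neq0$, and $\nm t^2=B(t+\frac12)+\frac1{12}$, we get
\[
\EE L\le\tfrac5{12}+\tfrac16K,\qquad K=2\kappa(\xi)+2\kappa(\eta)-\kappa(\zeta)-\kappa(\zeta').
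\]
Here $\kappa(\eta)\le\frac1{10}$. For the orders under consideration $-\kappa\le\frac18$, except at orders $2,3,5$. Now $\zeta+\zeta'$ has the same order as $\xi$. So if one of $\zeta,\zeta'$ has an exceptional order, this order is $5$ when $\xi$ has order $6$, it is $3$ when $\xi$ has order $10$, and the other has order $30$. Hence $K\le\frac13+\frac15+\frac14$ in the first case and $K\le\frac25+\frac13+\frac1{30}$ in the second. Both bounds are less than $\frac{11}{14}$.
\end{proof}

\begin{lem}\label{l:AP}
Let $p\geq7$ be prime. Put $A=2$ for $p=7,11$, and $A=2\ceil{(p-1)/8}$ for $p\ge13$. Let $X,Y\subseteq\ZZ/p\ZZ$ be arithmetic progressions whose sizes differ by at most one and whose differences have ratio other than $\pm1$. Then $z=p-|X\triangle Y|\geq A$.
\end{lem}
\begin{proof}
Passing to complements, assume $|X|+|Y|\le p$, and let $m$ be the smaller size. Then
\begin{equation}\label{e:AP}
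z\ge p-2m-1+2|X\cap Y|,
\end{equation}
so we may assume $m\ge(p-A+1)/2$. After scaling, and exchanging $X$ and $Y$ if necessary, $X$ has difference $1$ and $Y$ has difference $h$ with $\sqrt{p-1}\le h<p/2$. Translate both sets by $jh$. The set $X$ differs from the complement of $Y$ in $z$ places, so $|X\triangle(X+jh)|\le 2z+2j$. Therefore
\[
z\ge\min(p\nm{jh/p},m)-j.
\]
Take $j=\ceil{A/(h-1)}$, and suppose that $2j\le p-3A+1$. Then $m\ge A+j$ and $jh\ge A+j$. Also $p-jh\geq A+j$: this is clear if $j=1$, and otherwise $h\le A$ and $j(h-1)\le2A-2$. Thus $z\ge A$.

The supposition holds for $p=7,11,17$. It holds for $p\ge23$, since then $j\le(A+2)/4$ and $7A\le2p$. For $p=13,19$ it holds unless $(p,h)=(13,4),(19,6),(19,5)$. In these three cases rescale so that one set is an interval and the other has difference $3,3,4$ respectively. Listing the residues shows that $|X\cap Y|\ge m-4$ for $p=13$ and $m=5,6$, and that $|X\cap Y|\geq m-6$ for $p=19$ and $m=7,8,9$. Now use \eqref{e:AP}.
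\end{proof}

For a prime $p\ge7$, a unit $h$ and a residue $t$ modulo $p$, define
\[
C(h,t)=\frac1p\sum_{k=0}^{p-1}\Big(k-\frac{p-1}2\Big)\Big(((hk+t)\bmod p)-\frac{p-1}2\Big),\qquad M(h)=\max_tC(h,t),
\]
and put $V=(p^2-1)/12$. These are the serial correlation sums of \cite[\S3.3.3]{Knuth}. Clearly $M(h^{-1})=M(h)$, $M(-h)=-\min_tC(h,t)$, and
\begin{equation}\label{e:rec}
\sum_tC(h,t)=0,\qquad C(h,t+1)-C(h,t)=\frac{p-1}2-\big(-(t+1)h^{-1}\bmod p\big).
\end{equation}
This gives $C(1,t)=V-|t|(p-|t|)/2$ for $|t|<p$. Also $C(2,0)=2V-(p^2-1)/8=V/2$, and $C(2,t)-C(2,0)$ equals $-i(\frac{p+1}2-i)$ for $t=2i$ and $-i(\frac{p-1}2-i)$ for $t=2i+1$. So $M(2)=V/2$.

The following table is obtained from \eqref{e:rec}. For instance, when $p=13$ the values of $C(3,t)$ are $4,6,4,-2,1,0,-5,-1,-1,-5,0,1,-2$. Up to inversion the table covers every $h\ne\pm1$.
\begin{center}\small
\begin{tabular}{|r|r|l|}\hline
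$p$&$V$&$h{:}(M(h),M(-h))$\\\hline
7&4&2:(2,2)\\
11&10&2:(5,4)\ \ 3:(4,3)\\
13&14&2:(7,5)\ \ 3:(6,5)\ \ 5:(4,4)\\
17&24&2:(12,8)\ \ 3:(9,6)\ \ 4:(8,8)\ \ 5:(8,6)\\
19&30&2:(15,10)\ \ 3:(12,9)\ \ 4:(10,7)\ \ 7:(7,7)\\
23&44&2:(22,14)\ \ 3:(16,10)\ \ 4:(14,10)\ \ 5:(11,9)\ \ 7:(11,10)\\
29&70&2:(35,21)\ \ 3:(25,15)\ \ 4:(21,18)\ \ 5:(20,13)\ \ 8:(14,11)\ \ 9:(16,15)\ \ 12:(13,13)\\
31&80&2:(40,24)\ \ 3:(30,20)\ \ 4:(24,16)\ \ 5:(22,20)\ \ 7:(20,14)\ \ 11:(16,14)\ \ 12:(14,12)\\\hline
\end{tabular}
\medskip

\emph{Table 1:} Extreme values of $C(h,t)$.
\end{center}

\begin{lem}\label{l:M}
Let $h\notin\{\pm1,2^{\pm1},3^{\pm1}\}$. If $17\le p\le31$, then $M(3)\le\frac25V$ and $M(h)\le\frac13V$. If $p\ge37$, then $M(3)\le0.41V$ and $M(h)\le0.352V$.
\end{lem}
\begin{proof}
The first claim is read from Table 1. For the second we use the three-term reciprocity law for Dedekind--Rademacher sums \cite{HWZ}. If $a_1,a_2,a_3$ are pairwise coprime positive integers and $(t_1,t_2,t_3)\notin\RR(a_1,a_2,a_3)+\ZZ^3$, it states that
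\[
\sum_{\rm cyclic}\ \sum_{k\bmod a_3}\saw{a_1\tfrac{k+t_3}{a_3}-t_1}\saw{a_2\tfrac{k+t_3}{a_3}-t_2}=\sum_{\rm cyclic}\frac{a_3}{2a_1a_2}B(a_2t_1-a_1t_2).
\]
By Minkowski's theorem every unit modulo $p$ is $\pm s/r$, with $r,s$ positive and coprime and $r+s\le\sqrt{2p}\le(p-1)/4$. Take $(a_1,a_2,a_3)=(r,s,p)$ and $t_3=0$, and let $t_1,t_2$ be odd multiples of $\frac1{2p}$. The sum modulo $p$ is then $C(s/r,t)/p$, and every $t$ arises. In the sum modulo $r$, one factor has mean zero and sum of squares $(r-r^{-1})/12$. The other has at most this sum of squares once its mean is subtracted. So this sum has absolute value at most $(r-r^{-1})/12$, and likewise for $s$. Since $B(\frac12)=-\frac1{12}\le B\le\frac16$ and $r^2+s^2\le 2p$, we obtain
\[
\frac{12M(s/r)}p\le\frac p{rs}+f,\qquad\frac{12M(-s/r)}p\le\frac{p+2}{2rs}+f,\qquad f=r+s-\frac1r-\frac1s.
\]
Hence $12M(3)/p\le(p+8)/3$. We claim that $12M(h)/p\le(p+15)/4$. This is immediate for $h=-2,-3$ and their inverses, so let $rs\geq4$ and, by symmetry, $r\le s$. If $r=1$ then $p/(rs)+f=(p-1)/s+s$, with $4\le s\le(p-1)/4$. If $r\ge2$ then $p/(rs)+f\le p/(2k-4)+k$, with $5\le k=r+s\le(p-1)/4$. Both expressions are convex, and are at most $(p+15)/4$ at the endpoints. The stated bounds follow for $p\ge37$.
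\end{proof}

\section{Hypergeometric series}
\label{s:hyp}

Let $n\ge2$ and $d=2n-1$. For rational parameters $\gamma=(\alpha_1,\dots,\alpha_n;\beta_1,\dots,\beta_{n-1})$ we consider
\[
{}_nF_{n-1}(\gamma;z)=\sum_{m\ge0}A_mz^m,\qquad A_m=\frac{(\alpha_1)_m\cdots(\alpha_n)_m}{(\beta_1)_m\cdots(\beta_{n-1})_m\,m!}.
\]

\begin{dfn}\label{d:adm}
As in \cite{FGM}, we call $\gamma$ \emph{admissible} if its entries lie in $(0,1)$ and no $\alpha_i$ equals a $\beta_k$. Its \emph{height} is the largest denominator of an entry.
\end{dfn}

We regard $(0,1)^d$ as a subset of $(\RR/\ZZ)^d$. Let $\Omega\subset(0,1)^d$ be the open set on which, for some $i\le n-1$, the $i$th smallest $\beta$ is less than the $i$th smallest $\alpha$. The next result is known \cite{Christol,FGM,FGGPT,FHN}. We include the proof, whose notation is used again in Section \ref{s:n=2}.

\begin{prop}\label{p:crit}
Let $\gamma$ be admissible. A sufficiently large prime $p$ is bounded for ${}_nF_{n-1}(\gamma;z)$ if and only if $p^j\gamma\notin\Omega$ for all $j$. Thus the bounded primes have density
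\[
D(\gamma)=\PP(u^j\gamma\notin\Omega\text{ for all }j\in\ZZ).
\]
\end{prop}
\begin{proof}
Let $N$ be the common denominator, and let $\tau_j(t)\in[0,p^j)$ be the residue of $t\in\ZZ_p$ modulo $p^j$. Counting multiples of $p^j$ in each Pochhammer symbol gives
\begin{equation}\label{e:val}
v_p(A_m)=\sum_{j\ge1}\Big(\sum_i[\tau_j(-\alpha_i)<\tau_j(m)]-\sum_k[\tau_j(-\beta_k)<\tau_j(m)]\Big).
\end{equation}
For a parameter $t$ and large $p$ we have $\tau_j(-t)=p^j\langle p^{-j}t\rangle-t$, where $p$ is inverted modulo $N$ and $\langle\cdot\rangle$ is the representative in $(0,1]$. So the $j$th term of \eqref{e:val} is nonnegative if $p^{-j}\gamma\notin\Omega$.

Suppose that $p^{-j}\gamma\in\Omega$ for some $j\geq1$. Then its $i$th smallest $\beta$ and $\alpha$ satisfy $\beta+1/N\le\alpha$ for some $i$. Choose a digit $g$ with $\beta<g/p<(g+2)/p<\alpha$, and put $m=\sum_{0\le s<r}gp^{j-1+s\phi(N)}$. The $r$ terms of \eqref{e:val} with index $j+s\phi(N)$ are negative and the others vanish. Hence $v_p(A_m)\le-r$. The formula for $D$ follows from Dirichlet's theorem.
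\end{proof}

A \emph{torsion coset} is a set $Y=y+T\subseteq(\RR/\ZZ)^d$, where $y$ has finite order and $T$ is a closed connected subgroup. Put $uY=uy+T$ and
\[
D(Y)=\PP(u^jY\cap\Omega=\emptyset\text{ for all }j\in\ZZ).
\]
This extends the definition of $D$ to all torsion points, and $D(\gamma)\ge D(Y)$ for every torsion point $\gamma\in Y$.

\begin{lem}\label{l:equi}
If $\delta>D(Y)$, the torsion points $\gamma\in Y$ with $D(\gamma)\ge\delta$ lie in finitely many proper torsion subcosets of $Y$.
\end{lem}
\begin{proof}
Let $f$ be a rational polynomial of degree at most $g$, without constant term, whose coefficients have least common denominator $q$. Hua's estimate \cite{Hua} is $\sum_{v\bmod q}e(f(v))\ll_{g,\eps}q^{1-1/g+\eps}$. For $t\mid q$ the polynomial $f(tv)$ has denominator at least $q/t^g$, so the same bound holds for the sum over the multiples of $t$. By M\"obius inversion $\EE\,e(f(u))\to0$ as $q\to\infty$, with $g$ fixed.

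Suppose that the lemma fails. There are countably many proper torsion subcosets of $Y$, so there is a sequence $\gamma_i\in Y$ with $D(\gamma_i)\ge\delta$ that eventually leaves each of them. Then the order of $\chi(\gamma_i)\in\QQ/\ZZ$ tends to infinity for every character $\chi$ that is nontrivial on $T$. Let $N$ be the order of $y$. Fix a class $u_0$ modulo $N$ and $j\ge1$ such that $Y'=u_0^jY$ meets $\Omega$. The intersection has relative measure $v>0$ in $Y'$.

We claim that for each $k$, as $i\to\infty$, the points $(u^{j+s\phi(N)}\gamma_i)_{0\le s<k}$ with $u\equiv u_0\pmod N$ become equidistributed in $(Y')^k$. Indeed, when the congruence is detected by additive characters, each nontrivial Weyl sum becomes a combination of means $\EE\,e(f(u))$ with
\[
f(u)=ru/N+\sum_s\chi_s(\gamma_i)u^{j+s\phi(N)},
\]
and the denominator of $f$ tends to infinity. So, given $u\equiv u_0$, the probability that all $u^l\gamma_i$ avoid $\Omega$ has upper limit at most $(1-v)^k$. As $k$ is arbitrary, it tends to zero. Summing over $u_0$ gives $\limsup D(\gamma_i)\le D(Y)$, a contradiction.
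\end{proof}

\begin{lem}\label{l:dim}
A torsion coset $Y$ of dimension at least two that contains an admissible point meets $\Omega$.
\end{lem}
\begin{proof}
We may assume that $\dim Y=2$. Suppose that $Y\cap\Omega=\emptyset$. Two of the parameters have independent linear parts on $Y$, and we take a point where both vanish as local origin. On a small disc about it, the parameters vanishing at the origin are nonzero linear forms, which we call $\alpha$-forms and $\beta$-forms. The other parameters stay away from $0$ and $1$.

Let $f$ be a $\beta$-form. Very near a nonzero point of its kernel, on the side $f>0$, the smallest parameters are the forms that are positive multiples of $f$. As we are outside $\Omega$, some $\alpha$-form equals $tf$ with $0<t\le1$, and $t\neq1$ by admissibility. Consequently the $\alpha$-forms have at least two distinct kernels. Moreover, wherever some form is negative, the largest parameter is an $\alpha$ and is strictly larger than every $\beta$.

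Choose one $\alpha$-form for each kernel, and travel around a small circle about the origin. Whenever we cross a kernel, its form becomes negative or becomes positive. Both happen, so a crossing of the first kind is immediately followed by one of the second kind, on a different kernel. On the arc between them, the largest parameter comes from a multiple of the first form near the start, and from a multiple of the second near the end. So at some point of the arc two $\alpha$'s tie for the largest. There the $(n-1)$st smallest $\alpha$ exceeds every $\beta$, and this point lies in $\Omega$.
\end{proof}

\begin{thm}\label{t:list}
Let $n\ge2$ and $0<\delta\le1$. There are finitely many torsion cosets of dimension at most one such that an admissible $\gamma$ has $D(\gamma)\ge\delta$ if and only if it lies on one of them. The number of such $\gamma$ of height at most $H$ is $\asymp_{n,\delta}H^2$ as $H\to\infty$.
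\end{thm}
\begin{proof}
Start with $Y=(\RR/\ZZ)^d$. If $D(Y)\ge\delta$, keep $Y$. Otherwise replace it by the subcosets given by Lemma \ref{l:equi}, and repeat. The dimension drops at each step, so we end with finitely many cosets with $D(Y)\ge\delta$, whose torsion points are exactly those with $D\ge\delta$. These cosets miss $\Omega$. By Lemma \ref{l:dim}, those containing an admissible point have dimension at most one.

On a coset of dimension one, some coordinate determines the point up to boundedly many choices. So there are $O(H^2)$ points of height at most $H$. Conversely, the parameters $\alpha_i=\{t+i/n\}$, $\beta_k=k/n$, with $nt\notin\ZZ$, have $D=1$ and supply $\gg H^2$ points.
\end{proof}

\begin{thm}\label{t:typical}
Let $n\geq2$. An admissible $\gamma$ of height at most $H$ has $D(\gamma)=0$ if $\gamma\in\Omega$, and $D(\gamma)\ge H^{2-2n}$ otherwise. For every $\eps>0$, the proportion of such $\gamma$ with $D(\gamma)\le H^{2-2n+\eps}$ tends to $1$ as $H\to\infty$.
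\end{thm}
\begin{proof}
The claim for $\gamma\in\Omega$ is clear. If $\gamma\notin\Omega$, then moving one largest $\alpha$ cannot bring it into $\Omega$. So every $u$ that fixes the other $2n-2$ entries contributes to $D(\gamma)$, and $D(\gamma)\geq H^{2-2n}$.

For the upper bound we may choose the entries $\gamma_1,\dots,\gamma_d$ independently among the fractions in $(0,1)$ of denominator at most $H$. The denominator $m_i$ of $\gamma_i$ takes any given value with probability $O(1/H)$. For almost all integers $m$, the exponent $\Lambda(m)$ of $(\ZZ/m\ZZ)^\times$ is $m^{1-o(1)}$ \cite{EPS}, and $\phi(m)$ has at most $(\log\log m)^2$ prime factors, counted with multiplicity \cite{EP}. A prime $l$ divides $\phi(m_i)$ only if $l^2$ or some $kl+1$ with $k\geq1$ divides $m_i$, and this has probability $O(l^{-1}\log H)$. So with probability $1-o(1)$, no prime $l>(\log H)^3$ divides two of the $\phi(m_i)$. We may therefore assume that
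\[
\Lambda(m_i)\ge H^{1-\eps},\qquad\gcd(\phi(m_i),\phi(m_j))\le H^\eps\quad(i\ne j).
\]
Then $N=\operatorname{lcm}(m_1,\dots,m_d)$ has $\phi(N)\geq\Lambda(N)\ge H^{d-O(\eps)}$. Also $v^k=1$ has at most $k\phi(m_i)/\Lambda(m_i)\le kH^\eps$ solutions modulo $m_i$. By the divisor bound, $(\ZZ/m_i\ZZ)^\times$ has at most $H^{\eps+o(1)}$ cyclic subgroups.

For a subgroup $K$ of $(\ZZ/m_i\ZZ)^\times$ and $h\ge1$, orthogonality gives
\[
\sum_{r\bmod m_i}\Big|\frac1{|K|}\sum_{v\in K}e(hvr/m_i)\Big|^2\le\frac{hm_i}{|K|}.
\]
Fix $\theta>0$. Sum this over the cyclic $K$ with $|K|\ge H^{2\eps}$, and apply the Erd\H os--Tur\'an inequality with a number of frequencies $h$ depending only on $\theta$. We find that for all but a proportion $H^{-\eps+o(1)}$ of the numerators, every such orbit $K\gamma_i$ meets both $(0,\theta)$ and $(1-\theta,1)$. We assume this for all $i$. Discarding a further proportion $O(\theta)$, we also assume that all $\gamma_i\in(\theta,1-\theta)$.

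Now suppose that $u^j\gamma\notin\Omega$ for all $j$. Call the entry $\gamma_i$ \emph{mobile} if $u$ has order at least $H^{(d+1)\eps}$ modulo $m_i$. In that case the power of $u$ with exponent $\prod_{j\ne i}\phi(m_j)$ fixes the other entries, and has order at least $H^{2\eps}$ modulo $m_i$. Hence powers of $u$ can move the mobile entries, independently, into $(0,\theta)$ or $(1-\theta,1)$. A mobile $\beta$ could be made the smallest entry, and two mobile $\alpha$'s could be made the two largest. Either gives a point of $\Omega$, so at most one entry is mobile.

There are $H^{O(\eps)}$ units modulo $m_i$ of order less than $H^{(d+1)\eps}$. So $u$ lies in one of $H^{1+O(\eps)}$ classes modulo $N$, and $D(\gamma)\le H^{1-d+O(\eps)}$. Since $\eps$ and $\theta$ are arbitrary, the theorem follows.
\end{proof}

\section{The case of ${}_2F_1$}
\label{s:n=2}

Let $(a,b;c)$ be admissible with common denominator $N$, and put
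\[
x=(a,\ c-a,\ b-c,\ -b)\in(\QQ/\ZZ)^4.
\]
This point has order $N$, and its coordinates are nonzero with sum zero. For any $y\in(\RR/\ZZ)^4$ with nonzero coordinates of sum zero, put $\sigma(y)=\sum_i\saw{y_i}$. Then
\begin{equation}\label{e:sigma}
\sigma(y)=\big[\{-y_3\}<\{y_1+y_2\}\big]-\big[\{y_1\}<\{y_1+y_2\}\big]\in\{-1,0,1\}.
\end{equation}
In particular $\sigma(x)=[b<c]-[a<c]$. Let
\[
Z=\{u\in(\ZZ/N\ZZ)^\times:\sigma(ux)=0\},\qquad\rho=\PP(Z).
\]
Since $\Omega=\{c<\min(a,b)\}$, we have $u\in Z$ if and only if one of $\pm u(a,b;c)$ lies in $\Omega$. The set $Z$ is unchanged when the coordinates of $x$ are permuted, and we permute them freely.

\begin{lem}\label{l:sylow}
Let $r$ be an odd prime, and write $(\ZZ/N\ZZ)^\times=R\times G$ with $R$ the Sylow $r$-subgroup. Put $Z_r=\{(s,g):(s^k,g)\in Z\text{ for some }k\}$. Then $S(a,b;c)$ has density at least $\frac12\PP(Z_r)\ge\frac12\rho$. If $R$ is cyclic, then $Z_r$ contains a proportion at least $1-1/r$ of every coset of $R$ that meets $Z$.
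\end{lem}
\begin{proof}
Note that $-1\in G$. If $(s^k,g)\in Z$, then $(s^k,\pm g)$ takes $(a,b;c)$ into $\Omega$ for one choice of sign. It is a power of $(s,\pm g)$, because $|R|$ and $|G|$ are coprime. By Proposition \ref{p:crit}, one of $\pm(s,g)$ is a class of unbounded primes. For the last claim, let $s$ be any generator of $R$.
\end{proof}

Let $q$ be an odd prime dividing $N$, or let $q=4$ with $8\mid N$. The group generated by $(N/q)x$ has a generator $w/q$, where $w\in\ZZ^4$ has coordinate sum zero. We call $w$ the \emph{direction} at $q$. It may be changed modulo $q$, and multiplied by a unit modulo $q$. Let
\[
z=z(u)=\#\{k\bmod q:\sigma(ux+kw/q)=0\}.
\]
At a point $y$ with a vanishing coordinate we use here the limit of $\sigma(y+tw)$ as $t\to0^+$.

\begin{lem}\label{l:coset}
If $q=4$ or $q^2\mid N$, then $q\rho=\EE z$. Otherwise $(q-1)\rho\ge\EE z-1$, and if moreover no $w_i$ is divisible by $q$, then $(q-1)\rho=2\EE\floor{z/2}$.
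\end{lem}
\begin{proof}
In the first case the points $ux+kw/q$ are the conjugates $vx$ with $v\equiv u\pmod{N/q}$. In the second they are the $q-1$ such conjugates together with $ux'$, where $x'$ is the prime-to-$q$ part of $x$. So $(q-1)\rho=\EE z-\PP(\sigma(ux')=0)$. If no $w_i$ is divisible by $q$, then by \eqref{e:dist} the $q$ values of $\sigma$ have sum $\sigma(qux')$. Thus $z$ is odd if and only if $\sigma(qux')=0$. As $qx'$ is conjugate to $x'$, we get $\PP(\sigma(ux')=0)=\PP(z\text{ odd})$.
\end{proof}

\begin{dfn}
The direction has \emph{type I} if, after permuting coordinates, we can take $w=(1,-1,0,0)$. It has \emph{type II} if we can take $w=(1,-1,1,-1)$. In these cases we make that choice. Every other direction is called \emph{general}.
\end{dfn}

\begin{prop}\label{p:general}
Suppose that the direction at an odd prime $p$ is general.
\begin{enumerate}
\item If some $w_i$ is divisible by $p$, then $z\ge p/3$ for all $u$.
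\item Otherwise $z\ge1$ for all $u$. If $p=7$ or $11$ then $z\ge2$ for all $u$, and if $p\geq13$ and $p^2\nmid N$ then $\rho\ge\frac14$.
\end{enumerate}
If $8\mid N$ and the direction at $4$ is general, then $z\geq1$ for all $u$.
\end{prop}
\begin{proof}
Let $y$ be $ux$, moved slightly in the direction $w$, and put $n_i(k)=\floor{p\{y_i+kw_i/p\}}$. If $p\nmid w_i$, then $n_i$ takes each of the values $0,\dots,p-1$ once.

(1) Only one $w_i$ is divisible by $p$, say $w_4$. Then $n_1+n_2+n_3=m+p(\sigma+1)$, for an integer $m\ge-2$ independent of $k$. Replacing $y$ by $-y$ replaces $m$ by $p-3-m$, so assume $m\le(p-3)/2$. Suppose that $\sigma=-1$ for $A$ values of $k$. Summing over all $k$ gives $z=(p+3)/2+m-2A$. If $A=0$, then $z\ge(p-1)/2\geq p/3$. Otherwise, summing over those $A$ values gives $Am\ge3A(A-1)/2$. Hence $z\ge(p-1)/2-m/3\ge p/3$.

(2) Here $p\ge5$. Suppose that $z=0$. The values of $\sigma$ have sum $\sigma(py)$, so after a change of sign $\sigma=-1$ on a set $X$ of $(p+1)/2$ values of $k$. On $X$ we have $\sum_in_i\le p-1$, while each $n_i$ has mean at least $(p-1)/4$. So each $n_i$ maps $X$ onto $\{0,\dots,(p-1)/2\}$, and $X$ is a progression of difference $w_i^{-1}$ for every $i$. This forces $w_i\equiv\pm w_1$ for all $i$, which gives type II. Thus $z\geq1$.

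From now on $p\geq7$. Call $u$ \emph{special} if $w_i+w_j\equiv0$, or $n_i=n_j$ identically, for some $i\ne j$. We claim that $z(u)$ then satisfies the bound of Lemma \ref{l:AP}. If $w_1+w_2\equiv0$, then \eqref{e:sigma} writes $\sigma$ as the difference of the indicators of two progressions. Their sizes differ by at most one, and $w_3\not\equiv\pm w_1$, so the lemma applies.

If $n_1=n_2$, we can move $y_1$ and $y_2$ to their mean without changing any value of $\sigma$. Lift the coordinates to real numbers $(t-s,t-s,2s,-2t)$. For lifts with sum zero, $\sigma=0$ if and only if $\prod_i\sin\pi y_i>0$. Here this says that $\sin2\pi s$ and $\sin2\pi t$ have opposite signs. As $k$ varies, $s$ and $t$ can be taken to advance by $(2^{-1}w_3)/p$ and $-(2^{-1}w_4)/p$, with $2$ inverted modulo $p$. Since $w_3\not\equiv\pm w_4$, the lemma applies to $\{k:\sin2\pi s>0\}$ and $\{k:\sin2\pi t<0\}$. This proves the claim.

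If every $u$ is special we are done, by Lemma \ref{l:coset}. So assume that no $w_i+w_j$ is divisible by $p$. Then either the $w_i$ are distinct modulo $p$, or we can take $w=(1,1,1,-3)$, or $w=(1,1,h,h')$ with $h+h'=-2$ and $1,h,h'$ distinct modulo $p$. We may also assume that $x_i\neq x_j$ whenever $w_i=w_j$. We have
\[
p\,\sigma(y+kw/p)=\sigma(py)+\sum_i\big(n_i(k)-\tfrac{p-1}2\big).
\]
Write $n_j\equiv(w_j/w_i)n_i+t_{ij}\pmod p$ with $|t_{ij}|<p/2$. Squaring and summing over $k$ gives
\begin{equation}\label{e:var}
p(p-z)\le1+4V+2\Sigma,\qquad\Sigma=\sum_{i<j}C_{ij},\qquad C_{ij}=C(w_j/w_i,t_{ij}).
\end{equation}
If $w_i=w_j$, then $|t_{ij}|\ge p\nm{u(x_i-x_j)}-1$, and $t_{ij}\ne0$ unless $u$ is special.

For $p=7,11$ and $u$ not special, Table 1 and the formula for $C(1,t)$ give $C_{ij}\le V/2$ for all six pairs. So $p(p-z)\le41$ and $p(p-z)\leq101$ respectively, and $z\ge2$. Now let $p\geq13$ and $p^2\nmid N$. By Lemma \ref{l:coset} it suffices to prove $\EE z\ge(p+3)/4$ or $2\EE\floor{z/2}\ge(p-1)/4$.

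\emph{Distinct $w_i$.} At most two pairs have ratio $3^{\pm1}$. Indeed, three would give $w\equiv(1,3,9,27)$ up to scaling and order, or $p=13$ and $w\equiv(1,3,9,0)$, and both are impossible. Similarly $(1,2,4,8)$ does not have sum zero, and $(1,2,h,2h)$ forces $h\equiv-1$. So at most one pair has ratio $2^{\pm1}$, except for $(1,2,4,-7)$, where two do. In that direction at most one pair has ratio $3^{\pm1}$ if $p\ge17$, and none does if $p\ge29$.

For $p=13$, Table 1 now gives $\Sigma\le36$, so $z\ge4$. Lemma \ref{l:M} gives $\Sigma\le2.4V$ for $17\le p\le31$, and $\Sigma\le2.408V$ for $p\ge37$. In both ranges $\Sigma<\frac{5p-8}{2p-2}V$. By \eqref{e:var} we get $z>(p+1)/4$, and so $z\ge(p+3)/4$.

\emph{Repeated $w_i$, with $p=13$ or $17$.} Special $u$ have $z\geq4$, so let $u$ not be special. For $w=(1,1,h,h')$ put $Q=2M(h)+2M(h')+M(h'/h)$, so that $\Sigma\le C_{12}+Q$. At most one of $h,h'$ is $2^{\pm1}$. For $p=17$ we get $\Sigma\le16+54$, and $\Sigma\le48+18$ for $w=(1,1,1,-3)$. Thus $z\ge4$, which suffices.

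For $p=13$ and $w=(1,1,1,-3)$, the numbers $t_{12},t_{13},t_{23}$ cannot all be $\pm1$. So $\Sigma\le8+8+3+15$ and $z\ge4$. For $w=(1,1,h,h')$ we have $Q\le33$, so $z\ge2$. By Lemma \ref{l:avg}(3), $|t_{12}|\ge2$ with probability at least $\frac12$, and then $\Sigma\le36$ and $z\ge4$. Hence $2\EE\floor{z/2}\ge3$.

\emph{Repeated $w_i$, with $p\ge19$.} By \eqref{e:var} it suffices to show $\EE\Sigma\le(5p^2-9p-8)/24$. If $w_i=w_j$ and $s=p\nm{u(x_i-x_j)}$, then $C_{ij}\le V-\frac12(s-1)(p-s+1)$. Lemma \ref{l:avg} gives $\EE s(p-s)\ge5p^2/36$ and $\EE s\ge p/6$. Hence
\[
\EE C_{ij}\le(p^2+24p+30)/72.
\]
Together with $M(-3)\le0.352V$, this settles $w=(1,1,1,-3)$. For $w=(1,1,h,h')$ it remains to check that
\[
Q\le(14p^2-51p-54)/72.
\]
The right side exceeds $55$ for $p=19$, exceeds $85$ for $p=23$, exceeds $2V$ for $p=29,31$, and exceeds $2.06V$ for $p\geq37$. Table 1 gives $Q\le54$ for $p=19$ and $Q\le82$ for $p=23$. For $p\ge29$, at most one of $h,h'$ lies in $\{2^{\pm1},3^{\pm1}\}$. If $h\equiv2^{\pm1}$, then $h'/h$ is $-2$ or $-5$, which is not in that set. So Lemma \ref{l:M} gives $Q\le2V$ for $p=29,31$, and $Q\le2.056V$ for $p\ge37$. This proves (2).

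Finally let $q=4$, and suppose that $z=0$. Up to sign and order, $w\equiv(1,1,1,1)$, $(1,1,2,0)$ or $(1,3,2,2)$. In the first two cases $\sigma$ rises by at most one when $k$ increases by one. So $\sigma$ is constant, and its four values have sum $\pm4$. But \eqref{e:dist} shows that this sum has absolute value less than $2$, respectively less than $\frac12+\frac12+1+2$. In the third case the two indicators in \eqref{e:sigma} define complementary subsets of $\ZZ/4\ZZ$. One is an interval and the other is invariant under $k\mapsto k+2$, so their sizes are $0$ and $4$. But these sizes are within $1$ and $2$ of $4\{y_1+y_2\}$, a contradiction.
\end{proof}

For types I and II we can describe $\sigma$ on the whole circle $ux+\RR w$.

In type I put $\xi=x_3$, $\eta=x_4$ and $L=|\saw{u\xi}+\saw{u\eta}|$. By \eqref{e:sigma}, $\sigma$ is constant on an arc and vanishes off it. The mean of $\sigma$ on the circle is $\pm L$, so it vanishes on an arc of length $1-L\ge\nm{u\xi}+\nm{u\eta}$.

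In type II put $\lambda=x_1+x_2$, $\mu=x_1+x_4$ and $\nu=x_1+x_3$. By \eqref{e:sigma}, $\sigma$ is the difference of the indicators of an arc of length $\{u\lambda\}$ and of its translate by $u\mu$. So $\sigma\neq0$ on two arcs of length $\min(\nm{u\lambda},\nm{u\mu})$. It vanishes on a \emph{long arc} of length $1-\nm{u\lambda}-\nm{u\mu}$ and on a \emph{short arc} of length $\big|\nm{u\lambda}-\nm{u\mu}\big|$. The endpoints of these two arcs are the points $y$ with a vanishing coordinate, and their midpoints are the points with $y_1+y_3=0$. If $\lambda=\mu=\frac12$ then $Z=\emptyset$, and we exclude this case. Put $\xi=\lambda+\frac12$ and $\eta=\mu+\frac12$, except that if one of these is zero we redefine it to equal the other.

\begin{lem}\label{l:thin}
In types I and II put $\ell=\nm{u\xi}+\nm{u\eta}$.
\begin{enumerate}
\item For odd $m$, any $m$ equally spaced points of the circle include at least $\floor{m\ell}$ zeros of $\sigma$. In type I this holds for all $m$.
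\item $\EE\ell\ge\frac12(1-\min_u\ell)$.
\item In type I, $\rho\geq\frac14$ if $q\EE L+\frac23\le\frac34q'$. Here $q'=q$ if $q=4$ or $q^2\mid N$, and $q'=q-1$ otherwise.
\item In type II, $z\ge q-2\ceil{q\nm{u\lambda}}$, and likewise with $\mu$ in place of $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), $\sigma$ vanishes on an arc of length at least $\ell$, except in type II with $\lambda$ or $\mu$ equal to $\frac12$. In that case it vanishes on two opposite arcs of length $\ell/2$, and we apply the doubling map of the circle. For (2), if $\xi,\eta$ have orders $m,m'$ then $\ell\ge\frac1m+\frac1{m'}$, and Lemma \ref{l:avg}(2) applies. In (3), $\sigma$ does not change sign on the circle. So by \eqref{e:dist} it is nonzero at no more than $qL+|\saw{qux_1}|+|\saw{qux_2}|$ of the $q'$ conjugates among the points $ux+kw/q$. The last two terms each have mean at most $\frac13$. Part (4) is clear.
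\end{proof}

\begin{thm}\label{t:main}
Let $a,b,c\in\QQ$ with $c\notin\ZZ_{\le0}$. Then $S(a,b;c)$ is either finite or has density at least $\frac18$. In particular, if the parameters are admissible and the bounded primes have density greater than $\frac78$, then the monodromy is finite.
\end{thm}
\begin{proof}
The second sentence follows from the first and \cite[Section 4]{FGM}. Suppose first that the parameters are admissible. If $Z=\emptyset$, then $S(a,b;c)$ is finite by Proposition \ref{p:crit}. So let $Z\ne\emptyset$. By Lemma \ref{l:sylow} it suffices to show that $\rho\ge\frac14$, or that $\PP(Z_r)\ge\frac14$ for some $r$. Let $p$ be the largest prime factor of $N$. In each case below we assume that no earlier case applies, and we use Lemmas \ref{l:coset} and \ref{l:thin} and Proposition \ref{p:general} throughout.

\emph{Case 1: $p\ge7$ and $p^2\mid N$.} Take $q=p$. For a general direction $z\ge1$. In types I and II, $z\ge1$ when $\nm{u\xi}\ge\frac16$, which has probability at least $\frac12$. So at least half of the cosets of the Sylow $p$-subgroup meet $Z$. This subgroup is cyclic, and hence $\PP(Z_p)\ge\frac37$.

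\emph{Case 2: $p\ge13$.} Take $q=p$. General directions give $\rho\geq\frac14$, since $p/3\ge(p+3)/4$. In types I and II we show that $\EE\floor{p\ell}\ge(p+3)/4$. Let $p\ge17$. If $\xi$ and $\eta$ both have order $6$, then $\ell=\frac13$, and otherwise $\EE\ell\ge\frac{11}{30}$. Either suffices. For $p=13$ it is enough that $\EE\floor{13\nm{u\xi}}\ge2$ for every $\xi\neq0$. This follows from Lemma \ref{l:avg}(2), except for the orders $6,10,14,22$, where the mean is $2,2,2,\frac{12}5$.

\emph{Case 3: $25\mid N$.} Take $q=5$. The Sylow $5$-subgroup is $R_1\times R_2$. Here $R_1$ is cyclic and contains the units $1+kN/5$, while $R_2$ has order $5$ if $11\mid N$ and is trivial otherwise. Suppose that $z\ge1$ for all $u$. Then $Z_5$ contains at least $\frac45$ of the units with trivial $R_2$-component, and at least $\frac15$ of the others. So $\PP(Z_5)\ge\frac8{25}$.

Otherwise the direction has type I or II and $\min\ell<\frac15$, so that $\EE\ell>\frac25$. In type I, $\EE L<\frac35$ and Lemma \ref{l:thin}(3) applies. In type II we have
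\[
z\ge2\big[\nm{u\lambda}\le\tfrac15\big]+\big[\nm{u\lambda}\le\tfrac25\big],
\]
and the same for $\mu$. There are three possibilities.
\begin{itemize}
\item Suppose that $11\nmid N$, and say $\lambda\ne\frac12$. Lemma \ref{l:avg}(3), applied to $\lambda+\frac12$, gives $\PP(z\ge1)\ge\frac12$. So $\PP(Z_5)\ge\frac25$.
\item Suppose that $11$ divides the order of $\lambda$, or of $\mu$. The right side above has sum at least $2\cdot4+8$ over any $11$ equally spaced points, hence at least $13$ over ten of them. So $\EE z\ge\frac{13}{10}>\frac54$.
\item Suppose that $11$ divides $N$ but neither of these orders. Then the $11$-part of $x$ lies on $\RR w$. So $50$ of the $55$ points $ux+kw/55$ are conjugates of $x$, and $50\rho\ge\EE\floor{55\ell}-5>16$.
\end{itemize}

\emph{Case 4: $p=11$.} Take $q=11$. The Sylow $5$-subgroup has order $5$, and the ten units $v\equiv u\pmod{N/11}$ form two of its cosets. If $z\ge2$ for all $u$, one of these meets $Z$, and $\PP(Z_5)\ge\frac25$. Otherwise the direction has type I or II and $\min\ell<\frac2{11}$. Then $\EE\ell>\frac9{22}$, so $\EE z>\frac72$ and $\rho>\frac14$.

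\emph{Case 5: $p=7$.} Take $q=7$. General directions give $\rho\ge\frac13$. In type I, Lemmas \ref{l:L} and \ref{l:thin}(3) apply, unless $\xi=\eta$ has order $10$ or $6$. For order $10$, $\ell$ is $\frac15$ or $\frac35$ with equal probability, and $\EE z\ge\frac52$. For order $6$, the symmetry $u\mapsto-u$ lets us restrict to $u\equiv1\pmod6$, where $\sigma(ux)$ does not change sign. For $i=1,2$ the mean of $\saw{ux_i}$ over these $u$ is that of $\frac16(\saw{7ux_i'}-\saw{ux_i'})$, which is zero since $7\equiv1\pmod6$. Hence $1-\rho=L=\frac23$.

In type II we need $\EE\floor{z/2}\ge\frac34$. We have
\[
\floor{z/2}\ge\big[\nm{u\lambda}\le\tfrac17\big]+\big[\nm{u\lambda}\le\tfrac27\big].
\]
Let $g(m)$ be the mean of the right side when $\lambda$ has order $m$. If $8\mid m$ or $27\mid m$, the conjugates of $\lambda$ fall into sets of $4$ or of $9$ equally spaced points, and $g(m)\ge\frac34$ or $g(m)\geq\frac79$. Otherwise $m\mid180$, and apart from $m=2,3,5$ the values are as follows.
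\[
\begin{array}{c|c|c|c|c|c|c}
m&1&15&4,6,9,10,12,18&60,180&36,90&20,30,45\\\hline
g(m)&2&5/4&1&7/8&5/6&3/4
\end{array}
\]
So we may assume that the orders of $\lambda$ and $\mu$ both lie in $\{2,3,5\}$. For the orders $(2,3)$ and $(3,3)$ we have $\ell=\frac13$. For $(2,5)$ and $(5,5)$, either $\ell=\frac25$, or $\ell$ is $\frac15$ or $\frac35$ with equal probability. In these cases $\EE\floor{z/2}\ge1$.

For the orders $(3,5)$, the long and short arcs have lengths $(\frac7{15},\frac2{15})$ or $(\frac4{15},\frac1{15})$, with equal probability. Accordingly $z\ge3$ or $z\ge1$, and we call $u$ \emph{exceptional} if equality holds. Then $\EE\floor{z/2}\ge\frac32-\PP(u\text{ exceptional})$, so we must bound this probability by $\frac34$.

For exceptional $u$, the short arc contains none of the seven points $ux+kw/7$, and in the second alternative the long arc contains only one. So a midpoint of one of the arcs is within $\frac1{105}$ of one of the points $ux+kw/14$. This gives $\nm{7u\nu}\le\frac2{15}<\frac16$. If $7\nu\ne0$, the probability is at most $\frac12$ by Lemma \ref{l:avg}(3). If $7\nu=0$, then $x_1'+x_3'=0$, so $ux'$ is a midpoint of one of the arcs. Also $2x_1'=\lambda+\mu$, so $x_1'$ has order $15$ or $30$. With probability $\frac14$ we have $\nm{ux_1'}\le\frac1{15}$, which is less than half the length of the long arc. Then $ux'$ lies in the short arc, and $u$ is not exceptional.

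\emph{Case 6: $9\mid N$.} Take $q=3$. The Sylow $3$-subgroup is now cyclic, so it suffices to show that $\PP(z\ge1)\ge\frac12$, for then $\PP(Z_3)\geq\frac13$. General directions have $z\geq 1$. In type II, say with $\lambda\neq\frac12$, we have $z\geq1$ when $\nm{u\lambda}\le\frac13$, and Lemma \ref{l:avg}(3) applies to $\lambda+\frac12$.

In type I, $z=0$ implies $L>\frac23$, and so $u(\xi,\eta)$ lies in
\[
W=\pm\{(s,t):s,t>0,\ s+t<\tfrac13\}\subset(\RR/\ZZ)^2.
\]
No two points of $W$ differ by a point of order $2$ or $3$. Let $m$ be the order of $(\xi,\eta)$. If $3\mid m$ or $4\mid m$, a unit $1\pm m/3$ or $1+m/2$ moves each conjugate by such a point. Otherwise $m\mid10$, and multiplication by $3$ takes the $10$-torsion points of $W$ out of $W$. So at most half of the conjugates lie in $W$.

\emph{Case 7: $8\mid N$.} Take $q=4$. We need $\EE z\ge1$, which holds for general directions. In type I, Lemmas \ref{l:L} and \ref{l:thin}(3) apply unless $\xi=\eta$ has order $6$ or $10$, and then $\EE\floor{4\ell}=1$. In type II, $z\ge2$ when $\nm{u\lambda}\le\frac14$. This has probability at least $\frac12$ if the order of $\lambda$ is a multiple of $4$, by the symmetry $t\mapsto t+\frac12$. The same is true for the orders $1,5,6,10,15,30$.

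So assume that $\lambda$ and $\mu$ have orders in $\{2,3\}$. For $(3,3)$ the long arc has length $\frac13$, and $z\ge1$. For $(2,3)$ both arcs have length $\frac16$, so $\rho=\PP(\nm{u\nu}<\frac16)$. The order $m$ of $\nu$ is a multiple of $4$, since $(N/4)\nu=\frac12$. If $8\mid m$, the conjugates of $\nu$ fall into sets of four equally spaced points, and $\rho\ge\frac14$. For $m=12,20,60$ we find $\rho=\frac12,\frac12,\frac14$, while $m=4$ would give $Z=\emptyset$.

\emph{Case 8: $N\mid60$.} If $N<60$, then $\phi(N)\le8$ and $Z=-Z$, so $\rho\geq\frac14$. For $N=60$, let $U$ be the set of eight units $u\equiv1\pmod4$. We claim that $\sum_{u\in U}\saw{ut}$ is an even integer whenever $60t=0$. If $30t=0$, then $29\in U$ acts as $-1$ and the sum vanishes. If $t$ has order $4$ or $12$, the sum is $\pm2$. If $t$ has order $20$ or $60$, with prime-to-$5$ part $t'$, then by \eqref{e:dist} the sum is $\sum_{v=1,5}(\saw{5vt'}-\saw{vt'})=0$. So $\sum_{u\in U}\sigma(ux)$ is even, and hence so is $|Z\cap U|$. Since $Z=-Z$ is not empty, $\rho\ge\frac14$.

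This completes the admissible case. If none of $a,b,c,a-c,b-c$ is an integer, then $S(a,b;c)=S(\{a\},\{b\};\{c\})$ by \cite[Lemma 4.1]{FGM}. If $a$ or $b$ lies in $\ZZ_{\le0}$, the series is a polynomial.

In the remaining cases \eqref{e:val} and the formula for $\tau_j(-t)$ still hold for large $p$. Say that $c$ \emph{precedes} $a$ at level $j$ if $\tau_j(-c)<\tau_j(-a)$. This depends only on $p^j$ modulo $N$. If one of $a,c,a-c$ is an integer, it holds for all classes or for none. Otherwise it holds for exactly half of them, by the symmetry $u\mapsto-u$. The same applies to $b$, and we may assume that the first alternative holds for $a$. If $c$ never precedes $a$, or never precedes $b$, then all terms of \eqref{e:val} are nonnegative and $S(a,b;c)$ is finite.

Otherwise $c$ always precedes $a$. A large prime is bounded if $c$ precedes $b$ at no level. If $c$ precedes $b$ at some level, take $m=\tau_J(-c)+1$. The $j$th term of \eqref{e:val} is $-1$ when $j\le J$ and $c$ precedes $b$ at level $j$, and it is zero otherwise. Letting $J\to\infty$ shows that $p$ is unbounded. So $S(a,b;c)$ has density at least $\frac12$.
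\end{proof}

\begin{ex}
The constant $\frac18$ is optimal. Take $(a,b;c)=(\frac1{24},\frac18;\frac1{12})$, which is Galois conjugate to a set of parameters for the arithmetic triangle group $(12,12,12)$ of \cite{Takeuchi}. For $u=1,5,7,11,13,17,19,23$, the numerators of $u(a,b;c)$ over $24$ are
\begin{gather*}
(1,3;2),\quad(5,15;10),\quad(7,21;14),\quad(11,9;22),\\
(13,15;2),\quad(17,3;10),\quad(19,9;14),\quad(23,21;22).
\end{gather*}
Only $u=13$ gives a point of $\Omega$, and every unit modulo $24$ has square $1$. By Proposition \ref{p:crit}, a large prime $p$ is unbounded for ${}_2F_1(\frac1{24},\frac18;\frac1{12};z)$ if and only if $p\equiv13\pmod{24}$.
\end{ex}

\begin{thebibliography}{99}\small
\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.
\bibitem{BS} F. Beukers and C. J. Smyth, Cyclotomic points on curves, in \emph{Number theory for the millennium I}, A K Peters, 2002.
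\bibitem{CF} X. Caruso and F. F\"urnsinn, Algorithms for algebraic and arithmetic attributes of hypergeometric functions, arXiv:2601.16105.
\bibitem{Christol} G. Christol, Fonctions hyperg\'eom\'etriques born\'ees, \emph{Groupe d'\'etude d'analyse ultram\'etrique} 14 (1986/87), exp. 8.
\bibitem{Dwork} B. Dwork, On $p$-adic differential equations IV, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973).
\bibitem{EP} P. Erd\H os and C. Pomerance, On the normal number of prime factors of $\phi(n)$, \emph{Rocky Mountain J. Math.} 15 (1985), 343--352.
\bibitem{EPS} P. Erd\H os, C. Pomerance and E. Schmutz, Carmichael's lambda function, \emph{Acta Arith.} 58 (1991), 363--385.
\bibitem{FGM} C. Franc, T. Gannon and G. Mason, On unbounded denominators and hypergeometric series, arXiv:1708.04213.
\bibitem{FGGPT} C. Franc, B. Gill, J. Goertzen, J. Pas and F. Tu, Densities of bounded primes for hypergeometric series with rational parameters, arXiv:1803.10607.
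\bibitem{FHN} C. Franc, N. Heisz and H. Nardone, Density formulas for $p$-adically bounded primes for hypergeometric series with rational and quadratic irrational parameters, arXiv:2412.02523.
\bibitem{HWZ} R. R. Hall, J. C. Wilson and D. Zagier, Reciprocity formulae for general Dedekind--Rademacher sums, \emph{Acta Arith.} 73 (1995), 389--396.
\bibitem{Hua} L. K. Hua, On an exponential sum, \emph{J. Chinese Math. Soc.} 2 (1940), 301--312.
\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, vol. 2, 3rd ed., Addison--Wesley, 1998.
\bibitem{McM} C. T. McMullen, Galois orbits in the moduli space of all triangles, \emph{J. Math. Soc. Japan} 77 (2025), 31--56.
\bibitem{Takeuchi} K. Takeuchi, Arithmetic triangle groups, \emph{J. Math. Soc. Japan} 29 (1977), 91--106.
\end{thebibliography}

\end{document}
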